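# The Minimax Regret of Low-Rank Bandits via Horizontal and Vertical Regressions

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this paper we study the stochastic low-rank bandit, where an experimenter repeatedly picks a cell of an unknown $m\times n$ matrix, receives a noisy payoff, and competes with the largest entry. Suppose the entries are bounded, the rank is at most $r$, and the nonzero singular values are at least $\sigma$. For every fixed $r\ge2$ we show that, up to logarithmic factors, the minimax regret over $T$ periods is $\min\{T,\sqrt{DT}\}$ with $D=m+n+mn/\max(\sigma,1)$. A polynomial-time policy attains this rate with no incoherence, cluster or separability assumption. For the best-conditioned matrices and long horizons the rate is $\sqrt{r(m+n)T}$, which is also optimal in the rank. The policy treats payoffs it has stopped observing as missing entries, imputes them by a combined horizontal and vertical regression, and cancels the errors of both regressions using only nearly optimal cells.

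## 1. Introduction

In this paper we determine the minimax regret of experiments whose treatments form a low-rank matrix, such as $m$ products crossed with $n$ promotions. Ignoring the structure gives regret of order $\sqrt{mnT}$. A matrix of rank $r$ has only about $r(m+n)$ parameters, so one hopes for $\sqrt{r(m+n)T}$. To our knowledge, whether and when this is possible has been open beyond rank one since the model was introduced by Katariya et al. (2017) and Kveton et al. (2017).

The bandit literature has followed two routes. The first uses special structure: rank one (Katariya et al., 2017; Trinh et al., 2020), or nonnegative matrices with a separability property (Kveton et al., 2017). The second estimates the matrix from exploratory data, and then commits to a cell, shortlists cells, or linearizes the model (Jun et al., 2019; Bayati et al., 2022; Stojanovic et al., 2023). This route covers general rank, but its guarantees lose a power of the horizon, the dimension, or the gap. The obstacle is that a good policy soon observes only nearly optimal cells, and these can form a pattern far from the random ones of matrix completion theory.

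A similar obstacle arises in the literature on causal panel data, where structured missingness is the norm. Athey et al. (2021) treat counterfactual outcomes as missing entries of a low-rank matrix. They show that the *horizontal* regression of the unconfoundedness approach and the *vertical* regression of the synthetic control approach are restricted forms of one matrix factorization. The skeleton decomposition that we use to design experiments, a problem they do not consider, can also be read as a horizontal and a vertical regression. An imputation based on that decomposition has a horizontal error, a vertical error, and a product error. The first two can be removed using nearly optimal cells. Only the third requires costly exploration, and it sets the minimax rate.

We make three contributions. First, we give an estimator that recovers every entry of an *arbitrary* set of cells to accuracy $\Delta$. It uses about $(m+n)/\Delta^2$ observations inside the set and only about $mn/(\sigma\Delta)$ elsewhere. Second, we turn it into a polynomial-time policy with regret about $\sqrt{(m+n+mn/\sigma)T}$. Third, we prove a matching lower bound. It shows that, already at rank two, one weak factor raises the regret even for incoherent matrices.

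## 2. Set Up

The mean payoffs form an unknown matrix $L\in[-1,1]^{m\times n}$. In period $t\le T$ the policy *pulls* a cell $e_t=(i_t,j_t)$ and observes $Y_t=L_{e_t}+\varepsilon_t$.

**Assumption 1.** Given the past and $e_t$, the noise satisfies $\mathbb E\exp(\lambda\varepsilon_t)\le\exp(\lambda^2/2)$ for all real $\lambda$.

The *gap* of a cell $e$ is $\max_fL_f-L_e$, and the regret is
$$R_T=\mathbb E\sum_{t=1}^T\Big(\max_fL_f-L_{e_t}\Big).$$
Let $\mathcal L(r,\sigma)$ be the class of matrices in $[-1,1]^{m\times n}$ of rank at most $r$ whose nonzero singular values are all at least $\sigma$. The policy knows $r\le\min(m,n)$, $\sigma$ and $T$. Section 7.1 removes the need to know $\sigma$. We write
$$s=\sigma/\sqrt{mn},\qquad \ell=1+\log(mnT).$$
The zero matrix has zero regret, so we take $L\neq0$. Let $\rho\le r$ be its rank and $L=U\Sigma V^\top$ its compact singular value decomposition. The letters $C$ and $c$ denote positive absolute constants whose values may change between occurrences.

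## 3. Patterns of Missing Data and Horizontal and Vertical Regression

### 3.1 Plateaus

For a small $w>0$, consider the block matrix
$$L=\begin{pmatrix}1/2&0\\0&w\end{pmatrix},\tag{3.1}$$
where each entry stands for a constant block. A policy with small regret observes almost nothing outside the upper left block, which we call the plateau.

Now give one plateau row and one plateau column small loadings on the weak factor. The rank stays two, and exactly one plateau cell rises. To find it, the policy must either search the plateau cell by cell or pay to leave the plateau. This example drives the lower bound.

### 3.2 Horizontal and Vertical Regressions

Let $I$ be a list of $p$ rows and $J$ a list of $q$ columns, with repetitions allowed. We call them *anchors*. They are *$\theta$-representative* if
$$\sigma_\rho(U_I)\ge\theta^{-1}\sqrt{p/m},\qquad\sigma_\rho(V_J)\ge\theta^{-1}\sqrt{q/n},$$
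where $U_I$ and $V_J$ collect the listed rows of $U$ and $V$, and $\sigma_k(\cdot)$ is the $k$th singular value. In that case $\Gamma=L_{IJ}/\sqrt{pq}$ has rank $\rho$ and $\sigma_\rho(\Gamma)\ge s/\theta^2$.

Take $P\in\mathbb R^{p\times\rho}$ and $Q\in\mathbb R^{q\times\rho}$ with orthonormal columns such that $M=P^\top\Gamma Q$ is invertible. Define
$$A=L_{\cdot J}Q/\sqrt q,\qquad B=L_{I\cdot}^\top P/\sqrt p,\qquad F=AM^{-1},\qquad G=BM^{-\top}.$$
Since $M=(P^\top U_I)\Sigma(V_J^\top Q)/\sqrt{pq}$ is a product of square matrices, substitution gives
$$L=AM^{-1}B^\top=AG^\top=FB^\top=FMG^\top.\tag{3.2}$$
The form $AG^\top$ is the horizontal regression of each column on the anchor columns. The form $FB^\top$ is the vertical regression of each row on the anchor rows. Identity (3.2) is the skeleton decomposition of Goreinov et al. (1997). See also Shen et al. (2023) on the agreement of the two regressions.

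### 3.3 The Product Error

If $A$ and $B$ are estimated with errors $\xi$ and $\eta$, then (3.2) imputes $L$ with error
$$\xi G^\top+F\eta^\top+\xi M^{-1}\eta^\top .$$
After $N$ exploratory pulls the first two terms are of order $N^{-1/2}$, and the third is of order $N^{-1}$. Committing at this point leads to regret of order $T^{2/3}$.

Jun et al. (2019) and Jedra et al. (2024) fit the first two terms with a linear bandit. In Jedra et al. the third term is treated as misspecification, which a linear bandit can amplify by the square root of its dimension (Lattimore et al., 2020). We arrange for the third term to act as mean-zero noise instead.

## 4. The Balanced Matrix Completion Estimator

To *measure* a block of $a\times b$ positions *with budget $N$* means to pull each position $\lceil N/(ab)\rceil$ times and average. This takes at most $N+ab$ pulls. Every measurement uses fresh pulls.

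**The estimator.** The inputs are $\theta$-representative anchors, a number $s_0\le\sigma_\rho(\Gamma)$, a target set of cells $\mathcal A$, and an accuracy $\Delta$. Set
$$\epsilon=\frac{c\Delta}{\sqrt\ell},\quad d=\lceil Cr\ell^2\rceil,\quad N=\frac{\sqrt{mnd\ell}}{\epsilon s_0},\quad\delta_1=\sqrt{\frac mN},\quad\delta_2=\sqrt{\frac nN}.$$
These choices give
$$\delta_1\delta_2\sqrt{d\ell}=\epsilon s_0.\tag{4.1}$$

1. Measure $I\times J$ with budget $C(p+q+\ell)/s_0^2$, giving an estimate $\hat\Gamma$ of $\Gamma$. Let $P,Q$ hold the singular vectors of
$$\arg\min_Z\ \tfrac12\|\hat\Gamma-Z\|_F^2+\tfrac{s_0}2\|Z\|_* ,$$
and put $M_0=P^\top\hat\Gamma Q$. This program soft-thresholds the singular values of $\hat\Gamma$ at $s_0/2$ (Mazumder et al., 2010).
2. Measure all rows at the anchor columns, and all columns at the anchor rows, each with budget $N$. This gives estimates $\hat A^0$ and $\hat B^0$. Put $\hat F=\hat A^0M_0^{-1}$ and $\hat G=\hat B^0M_0^{-1}$.
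3. Apply Lemma 2 below to $\tilde F=\delta_2\hat F/\epsilon$ and $\tilde G=\delta_1\hat G/\epsilon$. It returns a set $S\subseteq\mathcal A$ and, for each $e\in\mathcal A$, weights $K^e$ supported on $S$.
4. Measure $I\times J$ with budget $N_1=\theta^2N+Cr^3\ell^2/s_0^2$, giving an estimate $\hat M$ of $M$. Then obtain new estimates $\hat B$ and $\hat A$, in that order, as in step 2. Put $\tilde L=\hat A\hat M^{-1}\hat B^\top$.
5. Pull each $f\in S$ exactly $\lceil\epsilon^{-2}\rceil$ times, with average $y_f$. Report
$$\hat L_e=\tilde L_e+\sum_{f\in S}K^e_f\,(y_f-\tilde L_f),\qquad e\in\mathcal A.\tag{4.2}$$

The form of (4.2) follows residual balancing (Athey et al., 2018) and the augmented synthetic control method (Ben-Michael et al., 2021). Computing the weights and the imputation from separate samples is the device of Chernozhukov et al. (2018).

**Choosing the anchors.** We use one of two rules.

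- *Random anchors.* Draw $\lceil C\ell/s^2\rceil$ rows independently and uniformly, or take all rows if that number exceeds $m$. Do the same for the columns.
- *Searched anchors.* Grow short lists by adding a row and a column whenever this multiplies a truncated determinant of $L_{IJ}$. The details are in §A.2.

**The policy.** Choose anchors, put $s_0=s/\theta^2$, and define
$$\Lambda=r\ell^3(m+n)+\theta^2\sqrt r\,\ell^2\sqrt{mn}/s_0.\tag{4.3}$$
Let $\mathcal A_1$ contain all cells. In phase $k=1,2,\dots$, run the estimator on $\mathcal A_k$ with accuracy $2^{-k}$. Let $\mathcal A_{k+1}$ consist of the cells of $\mathcal A_k$ whose estimate is within $2\cdot2^{-k}$ of the largest. This is the usual successive elimination (Even-Dar et al., 2006).

Stop when one cell remains, or after the first phase with $2^k\ge\sqrt{T/\Lambda}$, and pull a surviving cell from then on. If $T\le\Lambda$, or if some step is undefined or violates a size bound stated below, play arbitrarily.

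## 5. Theoretical Bounds for the Regret

### 5.1 Additional Notation

We write $a\vee b=\max(a,b)$ and define
$$D=m+n+\frac{mn}{\sigma\vee1},\qquad D_r=r(m+n)+\sqrt r\,\frac{mn}{\sigma\vee1}.$$
Let $\Delta_{\min}$ be the difference between the two largest entries of $L$. Polynomial time means polynomial in $m$, $n$ and $T$, with standard real linear algebra.

### 5.2 Main Results

**Theorem 1.**

*(i) Under Assumption 1 there is a polynomial-time policy such that, for every $L\in\mathcal L(r,\sigma)$,*
$$R_T\le C\,r^{9/2}\ell^7\sqrt{DT}.$$

*(ii) Let $r\ge2$, $m,n\ge2r$ and $\sigma\le\frac16\sqrt{mn/r}$, and let the noise be independent standard normal. Every policy satisfies*
$$\sup_{L\in\mathcal L(r,\sigma)}R_T\ \ge\ c\min\left\{T,\ \sqrt{\Big(r(m+n)+\frac{mn}{\sigma\vee1}\Big)T}\right\}.$$

Random anchors give a much better dependence on the rank and the logarithm, at the price of a larger start-up cost.

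**Theorem 2.** *Let $\sigma\ge1$. Under Assumption 1, the policy with random anchors satisfies, for every $L\in\mathcal L(r,\sigma)$,*
$$R_T\le C\min\left\{\ell^{3/2}\sqrt{D_rT},\ \frac{\ell^3D_r}{\Delta_{\min}}\right\}+C\ell^3(m+n+r^3)\frac{mn}{\sigma^2}.$$

**Interpretation of Theorems 1 and 2.** Since $R_T\le2T$ always holds, Theorem 1 identifies the minimax regret for fixed rank as $\min\{T,\sqrt{DT}\}$, up to logarithms. This holds for every horizon and every shape of matrix in the range of part (ii).

The problem thus behaves like an unstructured bandit with $D$ arms. When $\sigma\ge\min(m,n)$, the parameter count $m+n$ is the right answer. When $\sigma\le1$, low rank gives no help in the worst case. In between, the effective number of arms is $mn/\sigma$. The leading term of Theorem 2 is within a factor $r^{1/4}\ell^{3/2}$ of the lower bound.

**Comparison with existing theory.** Earlier results for general rank typically assume a largest absolute entry of order one, incoherence $\mu$ (rows of $U$ and $V$ have squared norms at most $\mu r/m$ and $\mu r/n$), and condition number $\kappa$. These conditions imply $\sigma\ge c\sqrt{mn}/(\mu r\kappa)$. For bounded $r,\mu,\kappa$, and omitting logarithms, the comparison is as follows.

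| Method | Regret |
|---|---|
| Ignoring the structure | $\sqrt{mnT}$ |
| Explore, then commit | $(m+n)^{1/3}T^{2/3}$ |
| Bilinear bandits (Jun et al., 2019) | $(m+n)^{3/2}\sqrt T$ |
| Stojanovic et al. (2023), with $\bar\Delta$ the average gap | $(m+n)\bar\Delta/\Delta_{\min}^2$ |
| Theorem 2 | $\min\{\sqrt{(m+n)T},\ (m+n)/\Delta_{\min}\}$ |

A neighboring literature studies models in which the experimenter does not choose the row. There Jain and Pal (2023) obtain order $T^{2/3}$ for general rank and $T^{1/2}$ for rank one, and Jedra et al. (2024) obtain $r^{5/4}(m+n)^{3/4}\sqrt T$. Sharper results use cluster or separability structure (Lee et al., 2023; Baby and Pal, 2024; Lu and Zhang, 2026). Our theorems concern the model in which both coordinates are chosen.

The lower bound is related to two earlier observations. Zhu (2019) shows that single entries cannot be learned without strong factors. Hao et al. (2020) show that informative but costly actions can force regret $T^{2/3}$ in sparse linear bandits.

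## 6. Two Illustrations

### 6.1 Strong Factors

A bounded matrix of rank $r$ has $\sigma_r\le\sqrt{mn/r}$. Suppose $\sigma$ is a small constant multiple of this largest possible value. Then $D_r$ is of order $r(m+n)$. Once $T$ is large enough to absorb the start-up cost, Theorems 1(ii) and 2 show that the minimax regret is $\sqrt{r(m+n)T}$, up to a factor $\ell^{3/2}$.

### 6.2 One Weak Factor

Let $m=n$ and $64n\le T\le n^4/4096$, and choose $\sigma=n(n/T)^{1/3}/16$. In the construction of §A.6 this gives $a=b=\sqrt2$. The hard matrices then have rank two and bounded incoherence, yet every policy has regret at least $c\,n^{1/3}T^{2/3}$ on one of them. So incoherence alone does not allow any improvement on the explore-then-commit rate in this range.

## 7. Generalizations

### 7.1 Unknown Signal Strength

Suppose the rank is known to equal $r$, but $\sigma_r(L)$ is unknown. Run the search of §A.2 with the guesses $s'=1,\frac12,\frac14,\dots$ in place of $s$, down to the first guess at most $1/\sqrt{mn}$. After each run, measure $L_{IJ}$ to operator norm error $\tau_0/4$, where $\tau_0=s'/(200r)$. Accept the guess if the $r$th singular value of the measurement is at least $3\tau_0/4$.

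By §A.2, with high probability any guess $s'\le\sigma_r(L)/\sqrt{mn}$ is accepted, and any accepted guess has $\sigma_r(L_{IJ})\ge\tau_0/2$. Inequalities (A.4) and (A.5) do not depend on the guess being correct. Hence the last paragraph of §A.2 shows that accepted anchors are $Cr\ell$-representative.

Run the policy with the first accepted anchors and $s_0=\tau_0/(2p)$. If no guess is accepted, then $\sigma_r(L)<1$, and we use an unstructured policy. The costs of the searches form a geometric series, so Theorem 1(i) holds with $\sigma=\sigma_r(L)$.

### 7.2 Estimating the Whole Matrix

Let $\sigma\ge1$, and apply Lemma 3 with searched anchors to the set of all cells. With high probability it recovers every entry to accuracy $\Delta$ from
$$(r\ell)^C\left(\frac{m+n}{\Delta^2}+\frac{mn}{\sigma\Delta}\right)$$
adaptive pulls, where $\ell$ is computed with $T=\lceil1/\Delta\rceil$. No incoherence is needed.

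## 8. Conclusions

We have determined the minimax regret of the low-rank bandit for every fixed rank $r\ge2$, up to logarithms, and attained it in polynomial time. Some finer questions remain. We have not optimized the exponents in Theorem 1(i). For weak factors a gap of $r^{1/4}$ remains between Theorems 1(ii) and 2. The lower bound needs two factors, so we do not claim that the dependence on $\sigma$ is sharp at rank one.

## Appendix A. Proofs

"With high probability" means with failure probability at most $\exp(-3\ell)$. Intermediate events are made to fail with probability $\exp(-C\ell)$, with $C$ as large as the union bounds require. We write $\|\cdot\|$ for the operator norm, and $\mathbf 1$ with a subscript for an indicator vector or matrix.

Call a random $a\times b$ matrix $Z$ *$\delta$-sub-Gaussian* if $\mathbb E\exp\langle W,Z\rangle\le\exp(\delta^2\|W\|_F^2/2)$ for every fixed $W$. By Assumption 1, the error of a measurement with budget $N$ is $\sqrt{ab/N}$-sub-Gaussian given the past. The Chernoff bound and the standard net argument give, with high probability,
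$$|\langle W,Z\rangle|\le C\delta\|W\|_F\sqrt\ell\quad\text{for a fixed }W,\qquad\|Z\|\le C\delta\sqrt{a+b+\ell}.\tag{A.1}$$

We need one uniform consequence. Let $a\le m+n$ and $b\le r\le d$. A union bound over subsets of rows shows that, with high probability, every submatrix of $Z$ with at most $d$ rows has norm at most $C\delta\sqrt{d\ell}$. Applying this to each row of $XZ$ gives
$$\|XZ\|_F\le C\delta\sqrt{d\ell}\,\|X\|_F\quad\text{for all }X\text{ with at most }d\text{ nonzero entries per row}.\tag{A.2}$$
Here $X$ may depend on $Z$.

### A.1 Proof of Theorems 1(i) and 2

If $\sigma<1$, then $D\ge mn$. A standard unstructured policy has regret at most $C\sqrt{mnT\ell}$ for $T\ge mn$ (Lattimore and Szepesvári, 2020, Chapter 7), and $2T$ otherwise. This proves Theorem 1(i) in that case. So let $\sigma\ge1$. The argument has three steps, whose proofs follow in §§A.2–A.4.

**Step 1.** We find representative anchors.

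**Lemma 1.** *With high probability:*

*(a) random anchors are 2-representative;*

*(b) the search uses at most $Cr^9\ell^{14}/s^2$ pulls, and returns $Cr\ell$-representative anchors with $p=q\le Cr\ell^2$.*

**Step 2.** We find weights that balance both regressions and touch each row and column only a few times. The second property is what controls the error in the estimated regression coefficients.

**Lemma 2.** *Let $\tilde F\in\mathbb R^{m\times\rho}$ and $\tilde G\in\mathbb R^{n\times\rho}$ have rows of norm at most $\exp(C\ell)$, and let $\mathcal A$ be any set of cells. In polynomial time one can find $S\subseteq\mathcal A$ with $|S|\le Cr\ell^2(m+n)$, and matrices $K^e$, $e\in\mathcal A$, supported on $S$, with the following properties. The matrix $X^e=\mathbf 1_e-K^e$ has at most $d=\lceil Cr\ell^2\rceil$ nonzero entries in each row and each column, and*
$$\|K^e\|_F^2+\|X^e\tilde G\|_F^2+\|(X^e)^\top\tilde F\|_F^2\le1.$$

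**Step 3.** We bound the error of the estimator.

**Lemma 3.** *Suppose the anchors are $\theta$-representative with $\theta\ge1$, that $\exp(-C\ell)\le s_0\le\sigma_\rho(\Gamma)$, and that $1/T\le\Delta\le1$. With high probability, $|\hat L_e-L_e|\le\Delta$ for all $e\in\mathcal A$. Step 5 of the estimator makes at most $Cr\ell^3(m+n)/\Delta^2$ pulls, all in $\mathcal A$. The other steps make at most*
$$\frac{C\theta^2\sqrt r\,\ell^2\sqrt{mn}}{s_0\Delta}+Cb_0\quad\text{pulls, where}\quad b_0=mq+np+pq+\frac{p+q+r^3\ell^2}{s_0^2}.$$

*Proof of the theorems.* If $T\le\Lambda$, then $R_T\le2T\le\min\{2\sqrt{\Lambda T},4\Lambda/\Delta_{\min}\}$. So assume $T>\Lambda$. There are at most $C\ell$ phases, and their accuracies are at least $1/T$. The event that Lemma 1 fails, or that Lemma 3 fails in some phase, contributes at most $C$ to the regret. Work on its complement. If the horizon ends during a phase, the bounds below remain valid.

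By induction, $\mathcal A_k$ contains an optimal cell, and all its cells have gap at most $8\cdot2^{-k}$. Every gap is at most 2. By Lemma 3 and (4.3), phase $k$ therefore costs at most $C\Lambda2^k+Cb_0$.

Let $k^*$ be the last phase. Then $2^{k^*}\le2\sqrt{T/\Lambda}$, so all phases together cost at most $C\sqrt{\Lambda T}+C\ell b_0$. The committed cell is either optimal or has gap at most $4\sqrt{\Lambda/T}$, so it costs at most $4\sqrt{\Lambda T}$.

If $\Delta_{\min}>0$, only the optimal cell survives a phase with $4\cdot2^{-k}<\Delta_{\min}$. Hence $2^{k^*}\le8/\Delta_{\min}$. A suboptimal cell can be committed to only if $\Delta_{\min}\le4\sqrt{\Lambda/T}$, and then $\sqrt{\Lambda T}\le4\Lambda/\Delta_{\min}$. Altogether,
$$R_T\le C\min\{\sqrt{\Lambda T},\Lambda/\Delta_{\min}\}+C\ell b_0+2\,(\text{pulls used to find the anchors}).\tag{A.3}$$

For random anchors, $\theta=2$, $p\le m$, and $p,q\le C\ell/s^2$. Thus $\Lambda\le C\ell^3D_r$ and $\ell b_0\le C\ell^3(m+n+r^3)/s^2$. This proves Theorem 2.

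For searched anchors, $\Lambda\le Cr^{9/2}\ell^6D$. Since $1/s^2=mn/\sigma^2\le D$, the last two terms of (A.3) are at most $Cr^9\ell^{14}D$. Finally, $R_T\le2T$ and $\min\{T,x\}\le\sqrt{xT}$. This proves Theorem 1(i). ∎

### A.2 Proof of Lemma 1

*Part (a).* The matrix Chernoff inequality (Tropp, 2012) concerns a sum of independent positive semidefinite $\rho\times\rho$ matrices, each of norm at most $R$. If the expected sum has smallest eigenvalue $\nu$, then the sum has smallest eigenvalue at least $\nu/2$, except with probability $\rho\exp(-\nu/(8R))$.

Row $i$ of $U$ satisfies $\|U_i\|^2\le\|L_{i\cdot}\|^2/\sigma^2\le1/(ms^2)$. Apply the inequality to the matrices $mU_iU_i^\top$, $i\in I$, with $R=s^{-2}$ and $\nu=p$. It gives $\sigma_\rho(U_I)^2\ge p/(2m)$ with high probability. If all rows are taken the claim is immediate. The columns are handled in the same way.

*Part (b): the search.* The search is a noisy, multiscale version of the maximal volume principle of Goreinov et al. (1997). Let $\tau_h=2^hs/(200r)$ for $h\ge0$. Let $H$ be the least positive integer with $\tau_H\ge rH^2+1$, so that $H\le C\ell$. For a matrix $Z$ put
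$$\Psi_\tau(Z)=\prod_{l=1}^r\big(\sigma_l(Z)/\tau\vee1\big).$$
This does not decrease when rows or columns are appended, and it equals 1 for the empty matrix.

Given the current lists, let $L^{ij}$ be $L_{IJ}$ with row $i$ and column $j$ appended. The *gain* of cell $(i,j)$ at scale $\tau$ is $\Psi_\tau(L^{ij})/\Psi_\tau(L_{IJ})$.

To *test* a cell at scale $\tau$, estimate every entry of $L^{ij}$ to within $\tau/(10r(p+1))$. The operator norm error is then at most $\tau/(10r)$. So the plug-in value of each $\Psi_\tau$ is correct to a factor $\exp(0.1)$, and the plug-in gain is correct to a factor 2. Accept the cell if the plug-in gain exceeds 4. With high probability, in all tests, accepted cells have gain above 2 and cells with gain above 8 are accepted.

Start from empty lists. In one *pass*, test $\lceil C\ell H4^h\rceil$ independent uniform cells at scale $\tau_h$, for each $h<H$. At the first acceptance, append the row and the column and begin a new pass. Stop after a pass with no acceptance.

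*Length and cost.* Each acceptance more than doubles $\prod_{h<H}\Psi_{\tau_h}(L_{IJ})$. While $p\le rH^2+1$ we have $\|L_{IJ}\|\le p\le\tau_H$, so this product is at most $2^{rH^2}$. Hence there are at most $rH^2$ acceptances.

Since $\tau_h\le rH^2+1$ for $h<H$, a test at scale $\tau_h$ takes at most $C\ell r^2(rH^2+1)^4/\tau_h^2$ pulls. Summing over tests, scales and passes gives at most $Cr^9\ell^{14}/s^2$ pulls.

*The final lists.* With high probability, for each $h<H$, at most a fraction $4^{-h}/H$ of the cells have gain above 8 at scale $\tau_h$. Otherwise the last pass would have drawn one. At scale $\tau_H$ every gain equals 1. Let $\tau(i,j)$ be the smallest $\tau_h$ at which $(i,j)$ has gain at most 8. Then
$$\frac1{mn}\sum_{i,j}\tau(i,j)^2\le\tau_0^2+\sum_{h=1}^H\tau_h^2\,\frac{4^{-(h-1)}}H=5\tau_0^2.\tag{A.4}$$

Write the singular value decomposition $L_{IJ}=\sum_l\lambda_la_lb_l^\top$ with $\lambda_l>0$. Put $\alpha_{il}=L_{iJ}b_l$ and $\beta_{jl}=a_l^\top L_{Ij}$. Fix a cell, and let $\tau=\tau(i,j)$ and $\mathcal K=\{l:\lambda_l\ge\tau\}$.

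Consider a $k\times k$ compression of $L^{ij}$ onto orthonormal left and right vectors. Its determinant has absolute value at most
$$\tau^k\Psi_\tau(L^{ij})\le8\tau^k\prod_{l\in\mathcal K}(\lambda_l/\tau).$$
This follows from interlacing if $k\le r$, and the determinant vanishes if $k>r$. Start from the vectors $a_l,b_l$, $l\in\mathcal K$, and modify them in three ways.

- For $l\in\mathcal K$, replace $a_l$ by the new row. This gives $|\alpha_{il}|\le8\lambda_l$.
- For $l\notin\mathcal K$, append the new row and $b_l$. This gives $|\alpha_{il}|\le8\tau$.
- Append the new row and the new column. This bounds the Schur complement by $8\tau$.

Together with the symmetric statements for $\beta$, we obtain
$$|\alpha_{il}|,|\beta_{jl}|\le8(\lambda_l\vee\tau),\qquad\Big|L_{ij}-\sum_{l\in\mathcal K}\frac{\alpha_{il}\beta_{jl}}{\lambda_l}\Big|\le8\tau.\tag{A.5}$$

Let $\bar\alpha_{il}$ and $\bar\beta_{jl}$ be $\alpha_{il}$ and $\beta_{jl}$ clipped to $[-8\lambda_l,8\lambda_l]$. Define
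$$\bar L_{ij}=\sum_{l:\lambda_l\ge\tau_0}\bar\alpha_{il}\bar\beta_{jl}/\lambda_l.$$
At a given cell, clipping does not change the terms with $l\in\mathcal K$. Each other term has absolute value at most $64\lambda_l\le64\tau$. Hence $|L_{ij}-\bar L_{ij}|\le72r\,\tau(i,j)$. By (A.4),
$$\|L-\bar L\|_F^2\le5\cdot72^2r^2\tau_0^2\,mn<\sigma^2.$$
So $\bar L$ has rank at least $\rho$. It follows that $L_{IJ}$ has rank $\rho$ and that every $\lambda_l\ge\tau_0$.

Since $L_{IJ}$ has rank $\rho$, we have $L_{\cdot J}L_{IJ}^\dagger=UU_I^\dagger$, where $\dagger$ denotes the pseudoinverse. By (A.4) and (A.5),
$$\sigma_\rho(U_I)^{-2}\le\|L_{\cdot J}L_{IJ}^\dagger\|_F^2=\sum_l\sum_i\frac{\alpha_{il}^2}{\lambda_l^2}\le64m\sum_l\Big(1+\frac{5\tau_0^2}{\lambda_l^2}\Big)\le Crm.$$
The same argument applies to $V_J$. The anchors are therefore $\theta$-representative with $\theta^2=Crp\le Cr^2\ell^2$. ∎

### A.3 Proof of Lemma 2

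We combine the determinant-doubling argument of linear bandits (Abbasi-Yadkori et al., 2011) with a recursion in the style of nested dissection (George, 1973).

View rows and columns as vertices, and cells as edges. For $e=(i,j)$ let $\phi_e\in\mathbb R^{\rho(m+n)}$ have $\tilde G_j$ in the block of row $i$, $\tilde F_i$ in the block of column $j$, and zeros elsewhere. For any matrix $X$,
$$\Big\|\sum_eX_e\phi_e\Big\|^2=\|X\tilde G\|_F^2+\|X^\top\tilde F\|_F^2.$$
For a set of cells $S'$ put $\Omega=\mathrm{Id}+\sum_{f\in S'}\phi_f\phi_f^\top$. The ridge regression identity is
$$\min_{K\text{ supported on }S'}\ \|K\|_F^2+\Big\|\phi_e-\sum_fK_f\phi_f\Big\|^2=\phi_e^\top\Omega^{-1}\phi_e.$$
Say that $S'$ *spans* $e$ if this value is at most 1. A set spans its own members. Adding an unspanned cell multiplies $\det\Omega$ by $1+\phi_e^\top\Omega^{-1}\phi_e>2$.

If all cells of $S'$ have both endpoints in a vertex set $\mathcal V$, then
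$$\det\Omega\le\big(1+mn\max_e\|\phi_e\|^2\big)^{\rho|\mathcal V|}\le2^{b|\mathcal V|}$$
for an integer $b\le Cr\ell$. So a set built by adding unspanned cells has at most $b|\mathcal V|$ members.

Let $h=4\vee\lceil\log_{4/3}(m+n)\rceil$. A *task* is a vertex set $\mathcal V$ together with some cells whose endpoints lie in $\mathcal V$. The first task consists of all vertices and $\mathcal A$. A task is processed as follows.

1. Start from $S'=\emptyset$. As long as possible, add an unspanned cell of the task both of whose endpoints have degree less than $2bh$ in $S'$.
2. For each cell $e$ of the task that $S'$ now spans, let $K^e$ be the ridge minimizer.
3. Let $\mathcal Z$ be the set of vertices of degree $2bh$. Every remaining cell has an endpoint in $\mathcal Z$. If cells remain, split $\mathcal V\setminus\mathcal Z$ into two halves $\mathcal V_1,\mathcal V_2$ whose sizes differ by at most one. Pass each remaining cell to a new task on $\mathcal Z\cup\mathcal V_1$ or $\mathcal Z\cup\mathcal V_2$ that contains both its endpoints.

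Counting degrees gives $|\mathcal Z|\le2|S'|/(2bh)\le|\mathcal V|/h$. So a task with $|\mathcal V|<h$ creates no new tasks. Otherwise each new task has at most $(|\mathcal V|+|\mathcal Z|+1)/2\le\frac34|\mathcal V|$ vertices, and the two together have at most $(1+1/h)|\mathcal V|$.

The recursion therefore has at most $h+1$ levels, and the total number of vertices at each level is at most $(1+1/h)^h(m+n)\le3(m+n)$. The union $S$ of all the sets $S'$ has size at most $3b(h+1)(m+n)$. Each $K^e$ is supported on a single $S'$, so $X^e$ has at most $2bh+1\le d$ nonzero entries per row and column. ∎

### A.4 Proof of Lemma 3

The counts of pulls follow from the budgets in Section 4 and the bound on $|S|$. All bounds below hold with high probability.

*The factorization.* By (A.1), $\|\hat\Gamma-\Gamma\|\le s_0/8$. So exactly $\rho$ singular values of $\hat\Gamma$ exceed $s_0/2$. The matrix $M_0$ is diagonal with entries at least $7s_0/8$, and $\|M-M_0\|\le s_0/8$. Thus $M$ is invertible, (3.2) holds, and
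$$\|M^{-1}\|\le2/s_0,\qquad\|M^{-1}M_0\|\le2,\qquad\|M_0M^{-1}\|\le2.$$

Let $\Pi$ be the projection onto the column space of $\Gamma$, which is also that of $U_I$. Since $P=\hat\Gamma QM_0^{-1}$,
$$\|(\mathrm{Id}-\Pi)P\|=\|(\mathrm{Id}-\Pi)(\hat\Gamma-\Gamma)QM_0^{-1}\|\le1/7.$$
Hence $\sigma_\rho(P^\top U_I)\ge\frac12\sigma_\rho(U_I)$. As $F=\sqrt p\,U(P^\top U_I)^{-1}$, we get
$$\|F\|\le2\theta\sqrt m.\tag{A.6}$$

*Balance for the true coefficients.* Given the past, $\xi^0=\hat A^0-A$ and $\xi=\hat A-A$ are $\delta_1$-sub-Gaussian. Likewise $\eta^0=\hat B^0-B$ and $\eta=\hat B-B$ are $\delta_2$-sub-Gaussian, and $E=\hat M-M$ is $N_1^{-1/2}$-sub-Gaussian.

The rows of $A$ and $B$ have norm at most 1. So the rows of $\tilde F$ and $\tilde G$ have norm at most $C\sqrt{mnr\ell}/(\epsilon s_0)\le\exp(C\ell)$, and Lemma 2 applies. Fix $e\in\mathcal A$ and write $K=K^e$ and $X=X^e$. Then
$$\|K\|_F\le1,\qquad\|X\|_F\le2,\qquad\|X\hat G\|_F\le\epsilon/\delta_1,\qquad\|X^\top\hat F\|_F\le\epsilon/\delta_2.$$
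Although $X$ depends on $\xi^0$ and $\eta^0$, it is sparse in every row and column. So (A.2) and (4.1) give
$$\|X\eta^0\|_F+\|X\eta\|_F\le C\epsilon s_0/\delta_1,\qquad\|X^\top\xi^0\|_F\le C\epsilon s_0/\delta_2.\tag{A.7}$$
Since $G=(\hat GM_0-\eta^0)M^{-\top}$ and $F=(\hat FM_0-\xi^0)M^{-1}$, it follows that
$$\|XG\|_F\le C\epsilon/\delta_1,\qquad\|X^\top F\|_F\le C\epsilon/\delta_2.\tag{A.8}$$
Combining (A.6) and (A.8),
$$\|F^\top XG\|_F\le C\theta\epsilon\sqrt N\le C\epsilon\sqrt{N_1}.\tag{A.9}$$

*The core matrix.* By (A.1), $\|E\|\le C\sqrt{r\ell/N_1}$. As $N_1\ge Cr^3\ell^2/s_0^2$, this is at most $s_0/4$. Since $\sigma_\rho(M)\ge3s_0/4$, we obtain
$$\|\hat M^{-1}\|\le2/s_0,\qquad\|\hat M^{-1}M\|\le2,\qquad\|M\hat M^{-1}\|\le2,$$
and
$$\|E\hat M^{-1}E\|_F\le\frac{Cr^{3/2}\ell}{s_0N_1}\le\frac C{\sqrt{N_1}}.\tag{A.10}$$

*The error.* The identity $M\hat M^{-1}M=M-E+E\hat M^{-1}E$ and (3.2) give
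$$\tilde L-L=\xi\hat M^{-1}\hat B^\top+FM\hat M^{-1}\eta^\top-FEG^\top+FE\hat M^{-1}EG^\top.$$
By (4.2), $\hat L_e-L_e=\sum_fK_f(y_f-L_f)+\langle X,\tilde L-L\rangle$. Therefore
$$\begin{aligned}\hat L_e-L_e={}&\sum_fK_f(y_f-L_f)+\langle X\hat B\hat M^{-\top},\xi\rangle+\langle X^\top FM\hat M^{-1},\eta\rangle\\&-\langle F^\top XG,E\rangle+\langle F^\top XG,E\hat M^{-1}E\rangle.\end{aligned}$$
The last term has absolute value at most $C\epsilon$, by (A.9) and (A.10).

The measurements are made in the order $E,\eta,\xi,y$, all after $X$ is chosen. So each of the first four terms is a linear form in the noise of one measurement, with coefficients determined before that measurement. We bound the four coefficients in turn.

- The errors $y_f-L_f$ are jointly $\epsilon$-sub-Gaussian, and $\|K\|_F\le1$.
- We have $X\hat B\hat M^{-\top}=XG(\hat M^{-1}M)^\top+X\eta\hat M^{-\top}$. By (A.7) and (A.8) its Frobenius norm is at most $C\epsilon/\delta_1$.
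- By (A.8), $\|X^\top FM\hat M^{-1}\|_F\le C\epsilon/\delta_2$.
- By (A.9), $\|F^\top XG\|_F\le C\epsilon\sqrt{N_1}$.

By (A.1) and a union bound over $e$, we conclude that $|\hat L_e-L_e|\le C\epsilon\sqrt\ell$ for all $e\in\mathcal A$. This constant does not depend on the constants in the definitions of $d$ and $\epsilon$. Taking $c$ small in the definition of $\epsilon$ finishes the proof. ∎

### A.5 Proof of Theorem 1(ii): The Term $r(m+n)$

We follow the change of measure of Auer et al. (2002). Let $T(\mathcal S)$ be the number of pulls in a set $\mathcal S$ of cells. For standard normal noise, the laws of the history under two matrices $L^0$ and $L'$ satisfy
$$\mathrm{KL}(\mathbb P_0,\mathbb P')=\tfrac12\sum_e\mathbb E_0T(\{e\})\,(L^0_e-L'_e)^2\tag{A.11}$$
(Lattimore and Szepesvári, 2020, Lemma 15.1). By Pinsker's inequality,
$$\mathbb E'T(\mathcal S)\le\mathbb E_0T(\mathcal S)+T\sqrt{\mathrm{KL}(\mathbb P_0,\mathbb P')/2}.\tag{A.12}$$

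By transposition assume $n\ge m$. Let $r'$ be the largest power of two not exceeding $r$. Split the rows into $r'$ groups of nearly equal size, and likewise the columns. Let $L^0$ be constant on the resulting blocks, with values one half times the entries of the Sylvester–Hadamard matrix of order $r'$.

A *segment* is the intersection of one column with one row group. At least half the segments have value $1/2$, so their number $k$ is at least $r'n/2\ge r(m+n)/8$, and also at least 4. Each alternative raises one such segment by $\gamma=\frac14\min\{1,\sqrt{k/T}\}$.

Rows in a group remain identical, so each alternative has rank at most $r'$. After deleting the altered column, the row groups have size at least $m/(2r')$ and the column groups have size at least $n/(4r')$. Hence the $r'$th singular value is at least $\sqrt{mn/(32r')}\ge\sigma$, and all alternatives lie in $\mathcal L(r,\sigma)$.

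One of the $k$ segments, $\mathcal S$, has $\mathbb E_0T(\mathcal S)\le T/k$. For its alternative the divergence is at most $1/32$, so $\mathbb E'T(\mathcal S)\le T/4+T/8$. Every pull outside $\mathcal S$ costs at least $\gamma$. The regret is therefore at least
$$\gamma T/2\ge c\min\{T,\sqrt{r(m+n)T}\}.$$

### A.6 Proof of Theorem 1(ii): The Term $mn/(\sigma\vee1)$

Put $\sigma'=\sigma\vee1$. If $\sigma'>\min(m,n)/16$, then $mn/\sigma'\le16(m+n)$ and §A.5 suffices. So assume $\sigma'\le\min(m,n)/16$, which implies $m,n\ge16$.

Split the rows into sets $I_0,I_1$ of sizes $\lceil m/2\rceil,\lfloor m/2\rfloor$. Split the columns into $J_0,J_1$ in the same way. Put
$$w=\frac{4\sigma'}{\sqrt{mn}},\qquad\gamma=\frac18\min\Big\{1,\sqrt{\frac{mn}{\sigma'T}}\Big\},$$
and choose $a,b>0$ with $wab=\gamma$ and $a^2/m=b^2/n$. For $(i,j)\in I_0\times J_0$ define
$$L^0=\tfrac12\mathbf 1_{I_0}\mathbf 1_{J_0}^\top+w\mathbf 1_{I_1}\mathbf 1_{J_1}^\top,\qquad L^{(i,j)}=\tfrac12\mathbf 1_{I_0}\mathbf 1_{J_0}^\top+w(\mathbf 1_{I_1}+a\mathbf 1_i)(\mathbf 1_{J_1}+b\mathbf 1_j)^\top.$$
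The matrix $L^0$ is the one in (3.1). The alternative $L^{(i,j)}$ exceeds it by $\gamma$ at $(i,j)$, by $wa$ on $\{i\}\times J_1$, and by $wb$ on $I_1\times\{j\}$. Here
$$(wa)^2=4\sigma'\gamma/n,\qquad(wb)^2=4\sigma'\gamma/m,$$
so $w$, $wa$ and $wb$ are all at most $1/4$.

All these matrices have rank at most two. Deleting row $i$ and column $j$ leaves a block diagonal matrix whose two singular values are at least $\sqrt{mn}/8\ge\sigma'$ and $w\sqrt{mn}/4=\sigma'$. So they all belong to $\mathcal L(r,\sigma)$.

Let $T_{\rm off}$ be the expected number of pulls outside $I_0\times J_0$ under $L^0$. Each such pull costs at least $1/4$. If $T_{\rm off}\ge\gamma T$, the regret under $L^0$ is at least $\gamma T/4$.

Otherwise, average (A.11) over $(i,j)\in I_0\times J_0$. The average divergence is at most
$$\frac{2\gamma^2T}{mn}+\frac{4\sigma'\gamma}{mn}T_{\rm off}\le\frac{6\sigma'\gamma^2T}{mn}\le\frac6{64}.$$
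By (A.12) and Jensen's inequality, the expected number of pulls of $(i,j)$ under $L^{(i,j)}$ is on average at most $4T/(mn)+T/4\le T/2$. Under $L^{(i,j)}$ every other cell has gap at least $\gamma$. So some alternative has regret at least $\gamma T/2$.

In both cases the regret is at least $c\min\{T,\sqrt{mnT/\sigma'}\}$. Taking the larger of this bound and that of §A.5 proves Theorem 1(ii). ∎
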